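\documentclass[aps,groupedaddress,floatfix]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\cL}{\mathcal{L}}
\begin{document}

\title{The number of replicas needed to solve a Gaussian energy model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask how many integer moments of the partition function are needed to fix the quenched
free energy when the energy levels are jointly Gaussian, with arbitrary means and
correlations. For systems with $M$ states the answer is of order $M^2$.
One set of at most $M^2+3M+1$ moments, common to all such systems, determines every mean and every
covariance up to a relabeling of the states. No analytic continuation and no divergent series is involved.
Conversely, for $M=2^N$, no set of $(\frac14-o(1))M^2$ moments determines even the free energy density.
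With countably many levels the method fails altogether: two models with independent
Gaussian levels of variance $O(N)$ can share all their integer moments and have
different free energy densities.
\end{abstract}

\maketitle

\section{Introduction}

The replica method computes the average free energy of a disordered system from the
integer moments $Z(n)$ of its partition function \cite{MPV}. Its predictions for
mean-field spin glasses are now theorems \cite{Guerra,Talagrand}. Those proofs bypass the
integer moments, however, and whether the moments contain the answer is a separate question.
For Gaussian disorder $Z(n)$ grows like $\exp(cn^2)$, so Carlson's theorem does not give a
unique analytic continuation in $n$ \cite{vHP,OK}. A sequence with this growth can also be
the moment sequence of many distributions, as in Stieltjes' lognormal example \cite{Schmudgen}.
Tanaka exhibited positive random variables whose moments do not determine their average
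logarithm \cite{Tanaka}.

The usual testing ground is Derrida's Random Energy Model (REM) \cite{Derrida}. Its
non-integer moments have exact integral representations \cite{GD,OK}, and its finite size
corrections have been matched with replica calculations \cite{DM}. Dotsenko \cite{Dotsenko}
proposed to avoid non-integer $n$ by summing a generating series over all integer moments,
as had been done for directed polymers \cite{CLR,Dotsenko2}. The series diverges. For the
REM it factorizes over the levels, each factor can be replaced by a Gaussian integral, and
Derrida's free energy results. The extension to correlated levels, in particular to the
Sherrington--Kirkpatrick (SK) model \cite{SK}, was left open in \cite{Dotsenko}.

In this paper we treat all Gaussian systems with $M$ states at once. We prove that
\emph{finitely many} integer moments determine the whole statistical structure of the
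energies, and that the number required is of order $M^2$. The upper and lower bounds differ
asymptotically by a factor four. We also show that for infinitely many states no
summation rule can be valid in general. Our counterexamples are required to be
partition functions of Gaussian systems, and are not arbitrary distributions.

The passage from all moments to finitely many follows known algebraic ideas. Belkin and
Sinha \cite{BS} used the Hilbert basis theorem for families whose moments are polynomial in
the parameters, assuming that the moments determine the law. The count $2d+1$ for $d$
parameters appears in Sontag's identification theorem \cite{Sontag}. Assaad \cite{Assaad}
recently obtained a reconstruction theorem for polynomials from their correlated Gaussian moments.
To our knowledge the reconstruction of the energies from $Z(n)$, the matching lower bound, and
the counterexample with independent levels are new.

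\section{Replica technique}

Let $Z$ be the partition function of a system of size $N$, let $f=-(\beta N)^{-1}\ln Z$, and write
$Z(n)=\overline{Z^n}$, where the bar is the disorder average. The function studied in \cite{Dotsenko} is
\begin{equation}\label{W}
W_N(x)=\overline{\exp\bigl(-e^{\beta Nx}Z\bigr)}\;\sim\;\sum_{n\ge0}\frac{(-1)^n}{n!}\,e^{\beta Nxn}Z(n).
\end{equation}
For large $N$ the left side is a smoothed version of the probability that $f>x$. The right
side is its formal expansion.

The summation in \cite{Dotsenko} uses a particular decomposition of each $Z(n)$ into a sum over
occupation numbers. A replica method that applies to all models must instead work from the
values $Z(n)$ alone. This suggests the following definition. A set $S$ of positive integers is
\emph{sufficient for $M$} if any two Gaussian systems with at most $M$ states, and with the same
$Z(n)$ for $n\in S$, have the same $\overline{\ln Z}$. Let $\mathcal R(M)$ be the smallest size of
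a sufficient set. Given the divergence of (\ref{W}), it is not evident that any sufficient set exists.

\section{Gaussian energy models}

\subsection{Definition}

Fix $\beta>0$. A Gaussian system has states $x$ with jointly Gaussian energies $E_x$. Put
$X_x=-\beta E_x$, and let $\mu_x$ and $C_{xy}$ be the means and covariances of the $X_x$. Then
$Z=\sum_xe^{X_x}$ and
\begin{equation}\label{Zn}
Z(n)=\sum_{x_1,\dots,x_n}e^{\Phi(x_1,\dots,x_n)},\qquad
\Phi=\sum_{a=1}^n\mu_{x_a}+\frac12\sum_{a,b=1}^nC_{x_ax_b}.
\end{equation}
The REM has $M=2^N$, $\mu=0$ and $C_{xy}=N\beta^2\delta_{xy}$. The generalized REM and the SK,
$p$-spin and Edwards--Anderson models with Ising spins and Gaussian couplings correspond to other choices of $C$.

Let $D_{xy}=C_{xx}+C_{yy}-2C_{xy}$ be the variance of $X_x-X_y$. If $D_{xy}=0$, the two states can
be merged into one, by adding their weights $e^{\mu}$, without changing $Z$. After all such mergers
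$D_{xy}>0$ for $x\ne y$.

We call a \emph{landscape} any pair $\cL=(\mu,C)$ on a finite nonempty set,
with $C$ real symmetric and $D_{xy}>0$ for $x\neq y$. We do not require $C$ to be positive
semidefinite, and we define $Z_\cL(n)$ by (\ref{Zn}). Two landscapes are \emph{isomorphic} if a
bijection of their states preserves $\mu$ and $C$.

For $\Lambda\ge1$ we call a Gaussian system \emph{$\Lambda$-bounded} if
\begin{equation}\label{bounded}
Z(n)\le e^{\Lambda n^2}\quad(n=1,2,\dots),\qquad\overline{Z^{-1/4}}\le e^{\Lambda}.
\end{equation}
A system with $e^{O(N)}$ states whose means and variances are $O(N)$ is $\Lambda$-bounded with
$\Lambda=O(N)$. Indeed, the first bound follows from (\ref{Zn}), and the second from $Z\ge e^{X_x}$.

\subsection{Results}

\begin{theorem}\label{T1}
For every $M$ there is a set $S$ of at most $M^2+3M+1$ positive integers with the following property.
Two landscapes with at most $M$ states and the same $Z(n)$ for all $n\in S$ are isomorphic.
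Such a set can be computed from $M$.
\end{theorem}

For Gaussian systems these finitely many numbers therefore determine the law of $Z$, the
function $W_N(x)$ and the average free energy, at any temperature and any finite size.

\begin{theorem}\label{T2}
Let $A$ and $B$ be $\Lambda$-bounded Gaussian systems. Let $m$ be a power of two and $p$ a positive
integer, with $p+m\le e^\Lambda$. Let $S$ be any set of positive integers with $|S|\le m(p-\log_2m)$.
One can add $p+m+1$ Gaussian levels to each system, independent of the old levels and with
$C_{xx}\le1000\Lambda$, so that:

(i) the enlarged systems have the same $Z(n)$ for every $n\in S$;

(ii) in each system $\overline{\ln Z}$ changes by at most $e^{-\Lambda}$.
\end{theorem}

For example, take $p=m=2^N$. The REM and the SK model with $N$ spins can then be given exactly the same first
$2^N(2^N-N)$ moments, with an exponentially small change in their free energies.

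\begin{corollary}
As $M=2^N\to\infty$,
\begin{equation}\label{main}
\bigl(\tfrac14-o(1)\bigr)M^2\;\le\;\mathcal R(M)\;\le\;M^2+3M+1 .
\end{equation}
The lower bound persists if all variances are required to be $O(N)$ and the free energy
density is wanted only to within $1/3$.
\end{corollary}

\begin{proof}
The upper bound is Theorem \ref{T1}. For the lower bound let $A$ consist of
$M_0=\lfloor M/N\rfloor$ independent centered energies of variance $N$. Let $B$ be the same system
with every energy raised by $N$. Apply Theorem \ref{T2} with $m=M/2$, $p=M/2-M_0-1$ and $\Lambda$ a
large multiple of $N$. For any $S$ with $|S|\le\frac M2(\frac M2-\frac MN-N)$ we get two systems with
$M$ states and equal moments on $S$. Their average free energy densities differ by $1+o(1)$.
\end{proof}

Since $\mathcal R$ is nondecreasing, it is of order $M^2$ for all $M$.

\begin{theorem}\label{T3}
Let $A$ and $B$ be $\Lambda$-bounded Gaussian systems. One can add to each of them countably many
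Gaussian levels, independent of each other and of the old levels and with $C_{xx}\le1000\Lambda$, so that
$Z(n)$ is finite and is the same in both systems for \emph{every} $n\ge1$. In each system
$\overline{\ln Z}$ changes by at most $e^{-\Lambda}$.
\end{theorem}

If $A$ and $B$ are REMs with different free energies, we obtain two models with independent
levels whose series (\ref{W}) agree term by term. No rule for summing that series from its terms can be
correct for both.

\subsection{Replica approach}

The following statement is the basis of Theorem \ref{T1}.

\begin{proposition}
Let $\cL_1,\dots,\cL_r$ be pairwise non-isomorphic landscapes, and let $\alpha_1,\dots,\alpha_r$ be
nonzero real numbers. Then $\sum_i\alpha_iZ_{\cL_i}(n)\neq0$ for all sufficiently large $n$.
\end{proposition}

The idea is that at large $n$ nearly all replicas occupy one state. The remaining ones see a
landscape with one state fewer, and this permits an induction.

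\begin{proof}
Given a landscape $\cL$, a state $x$ and a real number $s$, define $\cL^{x,s}$ on the states $y\ne x$ by
\begin{equation}\label{derived}
\mu'_y=\mu_y-\mu_x-s\,g_y,\qquad g_y=C_{xx}-C_{xy},\qquad
C'_{yy'}=C_{yy'}-C_{xy}-C_{xy'}+C_{xx}.
\end{equation}
The numbers $D_{yy'}$ are unchanged, so $\cL^{x,s}$ is a landscape or is empty. We put $Z(0)=1$ in both cases,
and $Z(k)=0$ for $k\ge1$ in the empty case. Sorting (\ref{Zn}) by the number $k$ of replicas outside $x$ gives
\begin{equation}\label{root}
Z_\cL(n)=e^{n\mu_x+n^2C_{xx}/2}\sum_{k=0}^n\binom nkZ_{\cL^{x,n}}(k).
\end{equation}
In terms of the occupation numbers $n_y$ we also have
\begin{equation}\label{occ}
\Phi=\sum_yn_y\mu_y+\frac n2\sum_yn_yC_{yy}-\frac12\sum_{y<y'}n_yn_{y'}D_{yy'} .
\end{equation}

We use induction on the largest number $M$ of states of the $\cL_i$. Suppose that
$\sum_i\alpha_iZ_{\cL_i}(n)=0$ for infinitely many $n$. Let $t$ be the largest $C_{xx}$ occurring in
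any $\cL_i$, and call $x$ a \emph{top} state if $C_{xx}=t$. Choose $d>0$ smaller than all the $D_{xy}$
with $x\neq y$ and all the positive differences $t-C_{xx}$. Put $c=\ln M+\max|\mu_x|$. For a top state $x$,
\[
g_y=\tfrac12(t-C_{yy}+D_{xy})\ge d/2 .
\]

\emph{Expansion at large $n$.} Fix an integer $K\ge1$ and let $n\ge2K$. Consider a configuration in which no
top state has more than $n-K$ replicas. Its most occupied state $x$ has $n_x\ge n/M$. If $x$ is a top
state, the last term of (\ref{occ}) is at most $-dnK/(2M)$. Otherwise the middle term is at most
$n^2t/2-dn^2/(2M)$. In either case $\Phi\le n^2t/2+n\max|\mu_y|-dnK/(2M)$.

There are at most $M^n$ such configurations in each landscape. In every other configuration exactly one
top state has more than $n-K$ replicas, and (\ref{root}) gives its weight. Hence
\begin{equation}\label{expansion}
e^{-n^2t/2}\sum_i\alpha_iZ_{\cL_i}(n)=\sum_{k<K}\binom nkA_k(n)+O\bigl(e^{n(c-dK/2M)}\bigr),
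\end{equation}
where
\begin{equation}\label{Ak}
A_k(s)=\sum_i\;\sum_{x\text{ top in }\cL_i}\alpha_i\,e^{s\mu_x}Z_{\cL_i^{x,s}}(k).
\end{equation}

\emph{All $A_k$ vanish.} By (\ref{derived}), $A_k(s)$ is a finite sum $\sum_\lambda a_{k,\lambda}e^{\lambda s}$
with real exponents $\lambda\le c-kd/2$. So above any given level there are only finitely many pairs
$(k,\lambda)$ with $a_{k,\lambda}\ne0$.

If some coefficient is nonzero, let $\lambda_*$ be the largest exponent that
carries one. The polynomial $P(n)=\sum_ka_{k,\lambda_*}\binom nk$ is nonzero, because the $\binom nk$ have
different degrees. For $K$ large enough the right side of (\ref{expansion}) is $(P(n)+o(1))e^{\lambda_*n}$.
This is nonzero for all large $n$, contrary to our assumption. Thus $A_k(s)=0$ for all $k\ge0$ and all real $s$.

\emph{Induction.} Fix $s$ and group the pairs $(i,x)$ in (\ref{Ak}) by the isomorphism class of
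$\cL_i^{x,s}$. These landscapes have at most $M-1$ states. By the induction hypothesis, the equations with
$k\ge1$ force $\sum\alpha_ie^{s\mu_x}=0$ in every class of nonempty landscapes. (For $M=1$ there is no such class.)
The equation with $k=0$ then gives the same for the class of the empty one.

Call two pairs \emph{similar} if some bijection of their remaining states preserves $C'$, $g_y$ and
$\mu_y-\mu_x$. The means in (\ref{derived}) are affine in $s$, and there are finitely many bijections. So, for all
$s$ outside a finite set, two pairs give isomorphic landscapes exactly when they are similar.

Consequently
$\sum\alpha_ie^{s\mu_x}=0$ in every similarity class for all but finitely many $s$. Distinct exponentials are
linearly independent, so the sum of the $\alpha_i$ over the members of a class with a given value of $\mu_x$ is zero.
But $t$, $\mu_x$, $\mu_y-\mu_x$, $g_y$ and $C'$ determine $\cL_i$ up to isomorphism. All these members
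therefore have the same $i$, and the sum is a positive multiple of $\alpha_i$. This is a contradiction.
\end{proof}

\subsection{Rigorous replica solution}

\begin{proof}[Proof of Theorem \ref{T1}]
In the variables $w_x=e^{\mu_x}$ and $q_{xy}=q_{yx}=e^{C_{xy}/2}$, each $Z(n)$ is a polynomial with integer
coefficients. A landscape with at most $M$ states has at most $M(M+3)/2$ such variables. Pairs of landscapes
therefore lie in a finite disjoint union of affine spaces of dimension at most $M^2+3M$.

Let $\mathcal B_0$ be the set of non-isomorphic pairs. Having chosen $n_1,\dots,n_j$, let
$\mathcal B_j\subset\mathcal B_0$ consist of the pairs whose moments of these orders agree. If $\mathcal B_j$
is nonempty, its Zariski closure has finitely many irreducible components, and each contains a point of
$\mathcal B_j$. Choose one such point in each component.

By the Proposition, there is an $n_{j+1}$ for
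which the polynomial $Z_\cL(n_{j+1})-Z_{\cL'}(n_{j+1})$ is nonzero at all the chosen points. It does not vanish
identically on any component, so the closure of $\mathcal B_{j+1}$ has strictly smaller dimension.
After at most $M^2+3M+1$ steps the set is empty.

Finally, landscapes are described by the polynomial inequalities $w_x>0$, $q_{xy}>0$ and
$q_{xy}^2<q_{xx}q_{yy}$ for $x\ne y$. Whether a given finite $S$ works is thus a first-order statement about
real numbers, which is decidable by Tarski's theorem \cite{Tarski}. Testing the sets of size at most $M^2+3M+1$ in turn
produces $S$.
\end{proof}

The same dimension count gives $2d+1$ moments within a family in which only $d$ of the variables $w,q$ are free.
For $M$ independent levels with arbitrary means and variances, $4M+1$ moments determine the law of $Z$.
For centered models of $N$ Ising spins whose covariance is an arbitrary function of the overlap, $2N+3$ moments do.

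\subsection{Hidden levels}

We now prove Theorem \ref{T2}. The added levels must control the moments while remaining invisible in a
typical sample. Invisibility follows from a fractional moment bound.

\begin{lemma}\label{L1}
Let $Z$ satisfy (\ref{bounded}). Let $Y=\sum_xe^{X_x}$ be independent of $Z$, with Gaussian $X_x$ such that
$\sum_x\exp(\mu_x/4+C_{xx}/32)\le2e^{-5\Lambda}$. Then $0\le\overline{\ln(Z+Y)}-\overline{\ln Z}\le e^{-\Lambda}$.
\end{lemma}

\begin{proof}
Use $\ln(1+Y/Z)\le4Y^{1/4}Z^{-1/4}$ and $Y^{1/4}\le\sum_xe^{X_x/4}$. The average is at most
$8e^{-4\Lambda}\le e^{-\Lambda}$.
\end{proof}

Control of the moments comes from an interpolation lemma, proved in the Appendix. For positive integers
$k_1<\dots<k_s$ put
\begin{equation}\label{omega}
\theta=13s+\ln k_1,\qquad y_l=\frac{k_{l-1}+k_l}2,\qquad\omega(k)=\frac1s\sum_{l=2}^s(k-y_l)_+ .
\end{equation}
The function $\omega$ is nondecreasing and $1$-Lipschitz, and it vanishes for $k\le k_1$.

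\begin{lemma}\label{L2}
There is a linear map $r\mapsto\varepsilon$ of $\mathbb R^s$ such that, for $r\in[-1,1]^s$, the function
\[
\Delta(k)=\sum_{h=1}^se^{k(h-1)/s}\bigl(e^{k\varepsilon_h}-1\bigr)
\]
has the following properties.

(a) $k_h|\varepsilon_h|\le e^{-8s}$ for all $h$.

(b) $\bigl|\Delta(k_b)\,k_b^{-1}e^{\theta-\omega(k_b)}-r_b\bigr|\le\frac14$ for all $b$.

(c) $|\Delta(k)|\le k\exp\bigl[\omega(k)-\theta+5s+(k-k_s)_+\bigr]$ for $0<k\le k_1$ and for $k\ge k_s$.
\end{lemma}

We shall add $p$ \emph{hubs} and $m$ \emph{satellites}. Each hub is responsible for one window of replica
numbers. Its covariances with the satellites adjust up to $m$ moments in that window. This is how
$p+m$ levels control about $pm$ moments.

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{(1) The first moment.} Add to each system one independent level $X_0$ of variance $64\Lambda$, with
mean chosen so that $\overline{e^{X_0}}=2e^\Lambda-Z(1)$. The two first moments now agree. The mean of $X_0$
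is at most $-30\Lambda$, so this level contributes at most $e^{-5\Lambda}$ to the sum in Lemma \ref{L1}.

We call the system together with $X_0$ the \emph{base}. By Minkowski's inequality, the $n$-th moment of
either base is at most $(3e^{32\Lambda n})^n\le e^{35\Lambda n^2}$.

\emph{(2) Windows.} Put $s_i=\min(2^{i-1},m)$ for $i=1,\dots,p$. Then $\sum_is_i\ge m(p-\log_2m)$. Enlarge
$\{n-1:n\in S,\ n\ge2\}$ to a set $I$ of exactly $\sum_is_i$ positive integers. Split $I$, in increasing order,
into windows $I_1,\dots,I_p$ of sizes $s_1,\dots,s_p$.

Let $a_i$ and $b_i$ be the least and greatest
elements of $I_i$. Then $a_i\ge s_i$ and $b_i\ge s_1+\dots+s_i$. Let $\theta_i,\omega_i,\Delta_i$ be the
objects of Lemma \ref{L2} for $I_i$, and put $z_i=(b_i+a_{i+1})/2$ for $i<p$.

\emph{(3) Hubs and satellites.} Define
\[
L_i(k)=k\mu_i+\tfrac12k^2t_i,\qquad G_i(k)=L_i(k)+\omega_i(k)-\theta_i,
\]
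where $\mu_1=-160\Lambda$, $t_1=80\Lambda$, and the other $t_i,\mu_i$ are fixed recursively by
\begin{equation}\label{recursion}
t_{i+1}=t_i+\frac{2\tau_i}{z_i},\qquad\tau_i=60s_i+2,\qquad G_{i+1}(z_i)=G_i(z_i).
\end{equation}
In the Appendix we show that
\begin{equation}\label{H0}
\mu_i\le\mu_1,\qquad t_1\le t_i\le452\Lambda,
\end{equation}
and that, for $k\in I_i$ and $l\ne i$,
\begin{align}
L_l(k)&\le L_i(k)+16k,\label{H1}\\
G_i(k)-G_l(k)&\ge10s_l+(k-b_l)_++10\bigl(|i-l|-1\bigr).\label{H2}
\end{align}

Hub $i$ has mean $\mu_i$. The satellites $j=0,\dots,m-1$ have mean $\mu_1$, and we put $c_j=j/m$.
The hubs and satellites are independent of the base. Their covariance is $V+\widetilde C_{xy}$, where $V=460\Lambda$ and
\begin{equation}\label{cov}
\widetilde C_{ii}=t_i,\quad\widetilde C_{ii'}=1,\quad\widetilde C_{jj}=2,\quad
\widetilde C_{jj'}=c_jc_{j'},\quad\widetilde C_{ij}=c_j+\varepsilon_{ij}.
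\end{equation}
Here $i\neq i'$ are hubs and $j\ne j'$ are satellites.

In system $B$ all $\varepsilon_{ij}$ are zero. In system $A$ they depend on a parameter $r\in[-1,1]^I$.
Since $s_i$ divides $m$, each number $(h-1)/s_i$ is one of the $c_j$. For that $j$ we take $\varepsilon_{ij}$ to be the
$\varepsilon_h$ that Lemma \ref{L2} assigns to the restriction of $r$ to $I_i$. The other $\varepsilon_{ij}$ are zero.

The matrix $\widetilde C$ is the sum of a positive semidefinite matrix of rank one, a diagonal matrix with entries at
least $1$, and the $\varepsilon$ part. By Lemma \ref{L2}(a),
$\sum\varepsilon_{ij}^2\le e^{-16}\sum_{k\ge1}k^{-2}<1$. So (\ref{cov}) is a valid covariance. All entries of
$\widetilde C$ other than the $t_i$ are at most $2$.

All variances are at most $912\Lambda$ and all means are at most $-160\Lambda$. These levels therefore contribute
at most $\exp(\Lambda-40\Lambda+29\Lambda)\le e^{-5\Lambda}$ to the sum in Lemma \ref{L1}. This proves (ii) for every $r$.
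The first moments do not depend on $\varepsilon$, so they still agree.

\emph{(4) Principal configurations.} Fix $k\in I_i$ and put $n=k+1$. We compare the $n$-th moments of the enlarged
systems on the scale
\[
\rho_k=nk\exp\bigl[\tfrac12Vn^2+\mu_1+1+G_i(k)\bigr].
\]
Configurations lying entirely on the hubs have the same weight in both systems.

Call a configuration
\emph{principal} if it has $k$ replicas on one hub and one replica on a satellite. By (\ref{Zn}) and (\ref{cov}),
these configurations contribute
\[
n\,e^{Vn^2/2+\mu_1+1}\sum_{l=1}^pe^{L_l(k)}\Delta_l(k)
\]
to the difference of the moments ($A$ minus $B$). By Lemma \ref{L2}(b), the term $l=i$ differs from $\rho_kr_k$ by at most $\rho_k/4$.
By Lemma \ref{L2}(c) and (\ref{H2}), the other terms add up in absolute value to at most
\[
\rho_k\sum_{l\ne i}e^{-5-10(|i-l|-1)}<\rho_k/4 .
\]

\emph{(5) Other configurations.} Put $\ell=\max_lL_l(k)/k$, so that $\mu_1\le\ell-kt_1/2$.
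Since $\theta_i\le14k$, inequality (\ref{H1}) gives
\begin{equation}\label{rho}
\rho_k\ge\exp\bigl[\tfrac12Vn^2+\mu_1+k\ell-30k\bigr].
\end{equation}
Consider $\nu$ replicas on the hubs and satellites. Let $n_l$ be the hub occupation numbers, put
$h=\sum_ln_l$ and $Q=\sum_ln_l^2$, and assume $h\le k$. We have
$n_l\mu_l+n_l^2t_l/2\le n_l\ell-t_1n_l(k-n_l)/2$. Therefore, in either system,
\begin{equation}\label{Phi}
\Phi-\tfrac12V\nu^2\le(\nu-h)\mu_1+h\ell-\tfrac12t_1(kh-Q)+\nu^2-Q .
\end{equation}

First take $\nu=n$ and a non-principal configuration with at least one replica on a satellite. Then all
$n_l\le k-1$, so $k^2-Q\ge k$. The right side of (\ref{Phi}) is at most
\[
\mu_1+k\ell-\bigl(\tfrac12t_1-1\bigr)(k^2-Q)+2k+1\le\mu_1+k\ell-(40\Lambda-4)k .
\]
There are at most $e^{2\Lambda k}$ such configurations. By (\ref{rho}) their total weight is at most
$e^{(34-38\Lambda)k}\rho_k\le e^{-4}\rho_k$.

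There remain the configurations with $u\ge1$ replicas in the base. The other $\nu=n-u\le k$ replicas
satisfy, by (\ref{Phi}),
\[
\Phi-\tfrac12V\nu^2\le\nu\ell-\tfrac12t_1(k\nu-Q)+\nu^2-Q\le\nu\ell .
\]
We use $n^2-\nu^2\ge un$ and $(\nu-k)\ell-\mu_1\le-u\mu_1$. The total weight of these configurations,
divided by $\rho_k$, is then at most
\[
2^n\max_{1\le u\le n}\exp\bigl[35\Lambda u^2+\Lambda k-230\Lambda un+160\Lambda u+30k\bigr]
\le\max_{1\le u\le n}e^{(31-34\Lambda)un}\le e^{-6}.
\]
Both bounds hold in each system. Since the weights are positive, they also bound the difference between the systems.

\emph{(6) Fixed point.} We have shown that, for each $k\in I$, the difference of the moments of order $k+1$ equals
$\rho_k\,[r_k+\eta_k(r)]$. Here $\eta_k$ is continuous and $|\eta_k|\le\frac14+\frac14+e^{-4}+e^{-6}<1$.
By Brouwer's theorem the map $r\mapsto-\eta(r)$ of the cube $[-1,1]^I$ has a fixed point. At this
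point all the differences vanish, which proves (i).
\end{proof}

\subsection{Infinitely many levels}

\begin{proof}[Proof of Theorem \ref{T3}]
It suffices to match all cumulants of $Z$, and these are additive over independent terms.

Let $\kappa_n(t)$ be the
$n$-th cumulant of $e^{\sqrt t\,\xi}$, with $\xi$ standard Gaussian. Its $n$-th moment is
$e^{nt/2}\sum_\Gamma(e^t-1)^{|\Gamma|}$, where $\Gamma$ runs over the graphs on $n$ labeled vertices and $|\Gamma|$ is the number of edges.
The cumulant is the same sum over connected graphs \cite{MR}. So $e^{-n^2t/2}\kappa_n(t)$ is the probability
that a random graph with edge probability $1-e^{-t}$ is connected. Requiring the presence of one fixed spanning tree gives
\begin{equation}\label{kappa}
e^{-n}e^{n^2t/2}\le\kappa_n(t)\le e^{n^2t/2}\qquad(t\ge1).
\end{equation}

For $j=0,1,2,\dots$ we add a block of $s=2^j$ independent levels. Put
\[
\mu_j=-160\Lambda-4j,\qquad t_j=460\Lambda+160(1-2^{-j}),\qquad L_j(n)=n\mu_j+\tfrac12n^2t_j .
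\]
Level $h$ of the block has variance $t_j$. Its mean is $\mu_j+(h-1)/s+\varepsilon_h$ in system $A$ and
$\mu_j+(h-1)/s$ in system $B$.

The block contributes $e^{n\mu_j}\kappa_n(t_j)\Delta(n)$ to the difference of the
$n$-th cumulants, where $\Delta$ is as in Lemma \ref{L2} with $k_b=b$. By part (b) and Brouwer's theorem,
$\Delta(1),\dots,\Delta(s)$ can be given any values of modulus at most $\frac12e^{-13s}$, with all $|\varepsilon_h|\le1$.

Suppose the blocks before $j$ have been chosen so that the cumulants of order $n\le2^{j-1}$ agree. For $j=0$
this is no condition. Let $\delta_n$ be the current difference of cumulants, and let $2^{j-1}<n\le2^j$.
For $l<j$ we have
\[
L_{l+1}(n)-L_l(n)=-4n+40n^22^{-l}\ge36n .
\]
Block $l$ contributes at most $2^le^{2n+L_l(n)}\le e^{3n+L_l(n)}$ to $|\delta_n|$. All the earlier blocks
together contribute at most $2e^{L_j(n)-33n}$.

By (\ref{bounded}) and the formula for cumulants as sums over set partitions, each original
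system has $n$-th cumulant at most $n^ne^{\Lambda n^2}\le e^{2\Lambda n^2}$ in modulus. Also
$L_j(n)\ge L_0(n)\ge70\Lambda n^2$. Hence $|\delta_n|\le4e^{L_j(n)-33n}\le e^{L_j(n)-28n}$, and (\ref{kappa}) gives
\[
\frac{|\delta_n|}{e^{n\mu_j}\kappa_n(t_j)}\le e^{-27n}\le\tfrac12e^{-13s}.
\]
We can therefore choose block $j$ to cancel these differences, while keeping $\Delta(n)=0$ for $n\le2^{j-1}$.
This completes the induction.

The $L^n$ norm of the sum over block $j$ is at most $2^j\exp(2+\mu_j+310\Lambda n)$, which is summable in $j$.
So both partition functions converge in every $L^n$, and all their cumulants agree. Finally, the sum in
Lemma \ref{L1} is at most $\sum_j2^j\exp(\frac12-j-20\Lambda)\le e^{-5\Lambda}$.
\end{proof}

\section{Conclusions}

The integer replica technique of \cite{Dotsenko} rests on the expectation that the numbers $Z(n)$ fix the free
energy, although their generating series diverges. For Gaussian systems with $M$ states this is true whatever
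the correlations, and in particular for the SK model. At most $M^2+3M+1$ terms of the series are needed, and they
fix all the means and covariances as well. Up to a constant factor, fewer terms will not do, even for an approximate
free energy density. A method that uses a fixed number of replicas, or a number subexponential in $N$, must
therefore rely on information about the model beyond those moments. With infinitely many levels such information can be
necessary even when every moment is known.

These results have limits. Theorem \ref{T1} uses exact moments at finite $N$. It does not justify
replacing them by their saddle point values, and it does not give a new derivation of the Parisi formula. The orders
in $S$ are computable, but we have no explicit bound on the largest of them. In Theorem \ref{T2} the added levels have
variances $O(N)$, but the mean energies of the hubs can be as high as a constant times $pm$.
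The exact constant in (\ref{main}) remains open.

\vspace{8mm}
\begin{center}{\Large\bf Appendix}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\noindent\emph{Proof of Lemma \ref{L2}.} Put
\[
\gamma_h=\frac1s\sum_{l=2}^hy_l,\qquad e_h(k)=\frac{(h-1)k}s-\gamma_h=\frac1s\sum_{l=2}^h(k-y_l).
\]
Then $\omega(k)=\max_he_h(k)$ and $\omega(k_b)=e_b(k_b)$. For $h<s$ and $k\ge k_{h+1}$,
\begin{equation}\label{A1}
\omega(k)-e_h(k)\ge\frac{k-y_{h+1}}s\ge\frac{k-k_h}{2s}.
\end{equation}

We first bound the inverse of the matrix $J_{bh}=\exp[e_h(k_b)-\omega(k_b)]$. It is a rescaled Vandermonde
matrix in the nodes $Y_b=e^{k_b/s}$, so it can be inverted by Lagrange polynomials, as in \cite{Gautschi}:
\[
(J^{-1})_{hb}=e^{\gamma_h+\omega(k_b)}\times\text{coefficient of }Y^{h-1}\text{ in }\prod_{l\ne b}\frac{Y-Y_l}{Y_b-Y_l}.
\]
The coefficient in the numerator is, in modulus, at most $2^{s-1}$ times the product of the $s-h$ largest
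$Y_l$ with $l\neq b$. In the denominator, $|k_b-k_l|\ge|b-l|$ gives
\[
|Y_b-Y_l|\ge\max(Y_b,Y_l)\,\frac{|b-l|}{2s},\qquad\prod_{l\ne b}|b-l|\ge\frac{(s-1)!}{2^{s-1}} .
\]
The numerical factors therefore combine to at most $(8s)^{s-1}/(s-1)!\le(8e)^{s-1}$. The exponential factors
combine to $e^{\sigma/s}$, where
\[
\sigma=\sum_{l=b+1}^h(y_l-k_l)\quad(h\ge b),\qquad\sigma=\sum_{l=h+1}^b(k_{l-1}-y_l)\quad(h<b).
\]
In both cases $\sigma\le0$. Each row of $J^{-1}$ thus has absolute sum at most $s(8e)^{s-1}\le e^{4s}$.

Define $u=J^{-1}r$ and $\varepsilon_h=e^{-\theta-\gamma_h}u_h$, so that $|u_h|\le e^{4s}$. For $h=1$ we have
$k_1|\varepsilon_1|\le e^{-9s}$. For $h\ge2$ we have $\gamma_h\ge k_h/(2s)$, and so
$k_h|\varepsilon_h|\le se^{-9s}$. This proves (a). With $\chi=e^{-8s}\le1/(4s)$ it follows that
\begin{equation}\label{A2}
k|\varepsilon_h|\le\chi\bigl[1+(k-k_h)_+\bigr]\qquad(k>0).
\end{equation}

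The part of $\Delta(k_b)$ linear in $\varepsilon$ is $k_be^{\omega(k_b)-\theta}(Ju)_b=k_be^{\omega(k_b)-\theta}r_b$.
Put $v_h=(k_b-k_h)_+$. By (\ref{A1}), $J_{bh}\le e^{-v_h/2s}$. Using (\ref{A2}) and
$|e^v-1-v|\le\frac12v^2e^{|v|}$, we bound the left side of (b) by
\[
\sum_hJ_{bh}|u_h|\,\tfrac12k_b|\varepsilon_h|e^{k_b|\varepsilon_h|}
\le\chi e^{4s}\sum_h(1+v_h)e^{-v_h/4s}\le4s^2e^{-4s}<\tfrac14 .
\]

For (c), the bound $|e^v-1|\le|v|e^{|v|}$ gives
\[
|\Delta(k)|\le ke^{4s-\theta}\sum_h\exp\bigl[e_h(k)+k|\varepsilon_h|\bigr].
\]
If $k\le k_1$ or $k\ge k_s$, then (\ref{A1}) and (\ref{A2}) bound each exponent by
$\omega(k)+\chi+(k-k_s)_+$. Since $se^\chi\le e^s$, part (c) follows.\hfill$\square$

\vspace{4mm}
\noindent\emph{Proof of (\ref{H0})--(\ref{H2}).} Put $d_l=\theta_{l+1}-\theta_l+\omega_l(z_l)$.
Since $\omega_{l+1}(z_l)=0$, the recursion (\ref{recursion}) gives
\begin{equation}\label{A3}
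\mu_{l+1}-\mu_l=-\tau_l+\frac{d_l}{z_l},\qquad
L_{l+1}(k)-L_l(k)=\frac k{z_l}\bigl[\tau_l(k-z_l)+d_l\bigr].
\end{equation}
We have the three bounds
\[
0\le s_{l+1}-s_l\le s_l\le z_l-a_l+1,\qquad
0\le\ln\frac{a_{l+1}}{a_l}\le2(z_l-a_l),\qquad0\le\omega_l(z_l)\le z_l-a_l .
\]
Together they give
\begin{equation}\label{A4}
0\le d_l\le16(z_l-a_l+1)\le16z_l .
\end{equation}
Hence the $\mu_l$ decrease. The $t_l$ increase, and since $\ln(pm)\le2\Lambda$,
\[
t_p-t_1\le124\sum_l\frac{s_l}{s_1+\dots+s_l}\le124\bigl[1+\ln(pm)\bigr]\le372\Lambda .
\]
This proves (\ref{H0}).

Let $k\in I_i$. For $l<i$ we have $k>z_l$, so the increment $L_{l+1}(k)-L_l(k)$ in (\ref{A3}) is positive.
For $l=i$ it is at most $16k$. For $l>i$ we have $k\le a_l-1$, so $d_l\le16(z_l-k)$ and the increment is negative.
This proves (\ref{H1}).

For (\ref{H2}) put $\psi=\omega_{l+1}-\omega_l$ and $z=z_l$. By (\ref{A3}),
\begin{equation}\label{A5}
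G_{l+1}(k)-G_l(k)=\tau_l\frac{k(k-z)}z+(\theta_{l+1}-\theta_l)\frac{k-z}z+\Bigl[\psi(k)-\frac kz\psi(z)\Bigr].
\end{equation}
The function $\psi$ is $1$-Lipschitz and $\psi(0)=0$, so the bracket has modulus at most $2k|k-z|/z$. The middle
term has the same sign as the first. Thus (\ref{A5}) has the sign of $k-z$, and its modulus is at least
$60s_l\,k|k-z|/z$.

If $k\in I$ and $k<z$, then $k\ge1$ and $z-k\ge\frac12$. Hence $k(z-k)/z\ge\frac13$, and the modulus is at least
$20s_l\ge10s_{l+1}$. If $k\in I$ and $k>z$, then $k-z\ge(k-b_l)/2$, and the modulus is at least
$30s_l(k-b_l)\ge10s_l+(k-b_l)$. In both cases it is at least $10$. Summing these increments between hubs $l$ and $i$ gives
(\ref{H2}).\hfill$\square$

\end{document}
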